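# The Binary Symmetric CEO Problem under Hamming Distortion

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the binary CEO problem, $L$ agents observe a uniform binary source through independent binary symmetric channels of crossover $p$ and describe their observations separately to a decoder. Under Hamming distortion the rate region has been open even for two agents. We determine it: distortion $D\in[p,\frac12]$ is achievable if and only if
$$R_1+R_2\ \ge\ \log2-h_2\Bigl(\frac{D-p}{1-2p}\Bigr).$$
For every number of agents and every $p$, the same formula gives the entire region at all sum-rates up to $0.35$ bit. This range grows to one bit as $p\to0$. For $L\ge3$ the formula fails near one bit, and the remaining rates stay open. With unequal crossovers we obtain the optimal sum-rate in the same ranges.

We also prove that binary symmetric test channels are optimal for two agents under logarithmic loss, and that Conjecture 2 of Dikshtein, Ordentlich and Shamai holds for all finite output alphabets.

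## 1 Introduction

Pichler [1] solved three single-letter extremal problems for pairs of binary test channels by passing to bias variables. Such problems matter because they describe candidates for optimal distributed codes. Here we use the bias representation to prove a converse that holds for all codes and all blocklengths.

**The CEO problem.** Berger, Zhang and Viswanathan [2] introduced the problem for discrete sources under Hamming distortion. They found the exponent at which the distortion decays when the sum-rate and the number of agents grow. Exact results at finite rates followed in other models: the quadratic Gaussian problem [3, 4], the sum-rate of an erasure problem [5], and logarithmic loss [6]. For the basic instance of the original problem, a fair bit seen through binary symmetric channels (BSCs), only non-matching bounds have been available, even with two agents [7, 8].

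A single agent needs the remote rate-distortion function of the source [9], displayed in the abstract. Several agents can match this by taking turns. Theorem 3.1 shows that two agents can do no better at any distortion. Theorem 4.1 shows the same for any number of agents, up to an explicit threshold. To our knowledge these are the first exact rate regions for the problem.

**Conditional entropy.** Under logarithmic loss, Courtade and Weissman [6] evaluated their binary example by a numerical search. Later work assumed BSC test channels on numerical evidence [8]. Theorem 5.1 proves this assumption for two agents. Theorem 5.2 proves Conjecture 2 of [10] without restricting the output alphabets, which was left open in [1].

**Related methods.** The single-letterisation in Section 2.3 is that of [3–6]. The outer bound of [5] also figures in recent work on two-terminal coding of the doubly symmetric binary source [11]. Identity (3) is the usual integral of entropy production along the noise semigroup, used for instance in [12].

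Lemma 4.3 is a stability estimate of Friedgut–Kalai–Naor type [13]. Such estimates for independent summands, and the device of splitting the summands into two groups, appear in [14, 15]. We need a nearly sharp constant and obtain it through characteristic functions, in the spirit of Haagerup [16]. Theorem 5.1 extends the even/odd argument of [1]. The new ingredients are the rescaling in Section 3, the two comparisons in Section 4, and the erasure reduction in Section 5.2.

**Verification.** No proof relies on a computer, and none has been formalised. All numerical checks are displayed.

**Organisation.** Section 2 reduces the converse to one inequality for biases. Sections 3 and 4 prove it for two agents and for many. Section 5 contains the results on conditional entropy, and Section 6 lists what remains open.

## 2 Setting, representation and outline

### 2.1 The source and the codes

Logarithms are natural, $h_2$ is the binary entropy, and $x*y=x(1-y)+(1-x)y$. Let $X^n$ be uniform on $\{\pm1\}^n$. Agent $l\in\{1,\dots,L\}$ observes $Y_l^n$ through a memoryless BSC of crossover $p_l\in(0,\frac12)$, independently of the other agents. Put
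$$\delta_l:=1-2p_l,\qquad p:=\min_lp_l,\qquad \delta:=1-2p .$$

**Definition 2.1.** A code with rates $R_1,\dots,R_L$ and distortion $D$ consists of messages $F_l=F_l(Y_l^n)$ taking at most $e^{nR_l}$ values, and an estimate $\hat X^n(F_1,\dots,F_L)$ with $\frac1n\sum_iP(\hat X_i\ne X_i)\le D$. A tuple $(R_1,\dots,R_L,D)$ is *achievable* if it is a limit of such tuples. The least achievable sum-rate at distortion $D$ is $R_\Sigma(D)$.

For $D\in[p,\frac12]$ put
$$R_p(D):=\log2-h_2\Bigl(\frac{D-p}{1-2p}\Bigr).$$
An agent with crossover $p$ can describe its observation within Hamming distortion $q$ at rate $\log2-h_2(q)$. Its noise is independent of its observation, so the description has distortion $p*q$ with respect to $X^n$. Hence $R_\Sigma\le R_p$. If all crossovers are equal, time-sharing divides the rate $R_p(D)$ among the agents in any proportion.

### 2.2 Biases

Let $U$ be the output of a finite channel whose input $X$ is uniform on $\{\pm1\}$. As in [1], its *bias* is $M:=\mathbb E[X\mid U]$. If the letter $u$ has probability $\pi_u$ and bias $m_u$, then
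$$P(u\mid x)=\pi_u(1+xm_u).\tag{1}$$
Conversely, (1) turns every centred, finitely supported law on $[-1,1]$ into a channel. We use three even convex functions:
$$f_{\rm e}(z):=\log2-h_2\Bigl(\frac{1-z}2\Bigr)=\sum_{k\ge1}\frac{z^{2k}}{2k(2k-1)},$$
$$J(z):=z\operatorname{artanh}z=\sum_{k\ge1}\frac{z^{2k}}{2k-1},\qquad b(z):=-\log(1-z^2)=\sum_{k\ge1}\frac{z^{2k}}k .$$
By (1), $I(X;U)=\mathbb Ef_{\rm e}(M)$, and the best guess of $X$ from $U$ errs with probability $\frac12(1-\mathbb E|M|)$.

**Lemma 2.2.** *Let $U_1,\dots,U_L$ be conditionally independent given $X$, with biases $M_l\in(-1,1)$. Let $M_G$ be the bias of $(U_l)_{l\in G}$. Then*

1. $\mathbb EJ(M_G)=\sum_{l\in G}\mathbb EJ(M_l)$;
2. $\mathbb E\sqrt{1-M_G^2}=\prod_{l\in G}\mathbb E\sqrt{1-M_l^2}$;
3. *for disjoint $G,H$, $\ \mathbb E|M_{G\cup H}|=\mathbb E|\bar M_G+\bar M_H|$, where bars denote independent copies.*

*Proof.* Write $P_\pm$ for the two conditional laws in (1). Then
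$$4\,\mathbb EJ(M)=D(P_+\|P_-)+D(P_-\|P_+),\qquad \mathbb E\sqrt{1-M^2}=\sum\sqrt{P_+P_-},\qquad \mathbb E|M|=\tfrac12\sum|P_+-P_-|.$$
The first quantity is additive over products and the second is multiplicative. The third claim follows from $(1+s)(1+t)-(1-s)(1-t)=2(s+t)$. ∎

The rate that an agent spends on its own noise is measured by
$$\psi(m):=f_{\rm e}(m/\delta)-f_{\rm e}(m)=\sum_{k\ge1}\frac{\delta^{-2k}-1}{2k(2k-1)}\,m^{2k},\qquad|m|\le\delta.\tag{2}$$
Since $zf_{\rm e}'(z)=J(z)$,
$$\psi(\delta s)=\int_\delta^1J(ts)\,\frac{dt}t .\tag{3}$$

A quotient of two power series with positive coefficients is monotone whenever the quotient of their coefficients is. As $(\delta^{-2k}-1)/(2k)$ increases with $k$, the quotient $\psi'/J'$ is increasing. Hence
$$\psi\text{ is an increasing convex function of }J\text{ on }[0,\delta].\tag{4}$$

### 2.3 The single-letter converse

For centred, finitely supported $M_1,\dots,M_L\in[-\delta,\delta]$, form the corresponding conditionally independent channels. Define their *cost* and their *advantage* by
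$$C:=\sum_l\mathbb E\psi(M_l),\qquad A:=\mathbb E|M_{\{1,\dots,L\}}| .$$
Call $m\in[0,\delta)$ *$L$-supported* if every such family satisfies
$$C\ \ge\ \psi(m)+\psi'(m)(A-m).\tag{5}$$

**Proposition 2.3.** *If $m$ is $L$-supported, then every achievable tuple with $D\le\frac12$ satisfies*
$$\sum_lR_l\ \ge\ f_{\rm e}(1-2D)+\psi(m)+\psi'(m)(1-2D-m).\tag{6}$$
*In particular $R_\Sigma(D)=R_p(D)$ at $D=\frac{1-m}2$.*

*Proof.* The right-hand side of (6) is continuous and non-increasing in $D$. It therefore suffices to treat a code whose average error probability equals $D$. Write $F=(F_1,\dots,F_L)$. Given $X^n$, the messages are independent, and so are the letters of each $Y_l^n$. With Fano's inequality this gives
$$n\sum_lR_l\ \ge\ I(F;X^n)+\sum_lH(F_l\mid X^n)\ \ge\ nf_{\rm e}(1-2D)+\sum_{i,l}I(F_l;Y_{l,i}\mid X^n).$$

Fix $i$ and condition on a value $q$ of $(X_j)_{j\ne i}$. The other observations of each agent now act as private randomness. Thus $F_l$ is the output of a channel on $Y_{l,i}$, and these channels are independent.

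If $S_l$ is the bias of $F_l$ about $Y_{l,i}$, then its bias about $X_i$ is $M_l=\delta_lS_l\in[-\delta,\delta]$, and
$$I(F_l;Y_{l,i}\mid X_i,q)=\mathbb E\bigl[f_{\rm e}(S_l)-f_{\rm e}(M_l)\bigr]\ \ge\ \mathbb E\psi(M_l).$$
The advantage of this family is at least $1-2P(\hat X_i\ne X_i\mid q)$. Apply (5) and average over $q$ and $i$ to obtain (6). At $1-2D=m$ its right-hand side is $f_{\rm e}(m/\delta)=R_p(D)$. ∎

### 2.4 Outline of the proofs

It remains to prove (5), which says that one agent buys advantage at least as cheaply as several.

*Two agents.* The advantage of two channels is homogeneous in their biases. We can therefore apply the additivity of $J$ at every scale in (3).

*Many agents, low noise.* Homogeneity fails for three channels. When $p$ is small, $\psi$ grows more slowly than $b$ over most of its range, and Lemma 2.2(2) suffices.

*Many agents, any noise.* We divide the agents into two groups of nearly equal strength. Either one agent dominates, or the groups are comparable. In both cases the weaker group adds less advantage than its variance would suggest, and this loss outweighs the convexity of $\psi$.

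## 3 Two agents

**Theorem 3.1.** *Let $L=2$ and $p_1,p_2\in(0,\frac12)$. No distortion below $p$ is achievable, and*
$$R_\Sigma(D)=R_p(D)\qquad\text{for all }D\in[p,\tfrac12].$$
*If $p_1=p_2$, non-negative rates $R_1,R_2$ are achievable at such a $D$ if and only if $R_1+R_2\ge R_p(D)$.*

*Proof.* Let $S,T\in[-1,1]$ be independent and distributed as $M_1/\delta$ and $M_2/\delta$. Put $a:=\mathbb E|S+T|$, so that $A=\delta a$ by Lemma 2.2(3).

For each $t\in(0,1)$, the variables $tS$ and $tT$ are again the biases of two channels. Their combined bias $M^{(t)}$ has $\mathbb E|M^{(t)}|=ta$. In particular $a\le1$. Jensen's inequality and Lemma 2.2(1) give
$$J(ta)\ \le\ \mathbb EJ(M^{(t)})=\mathbb EJ(tS)+\mathbb EJ(tT).$$
Integrating against $dt/t$ over $(\delta,1)$ and using (3), we obtain $\psi(A)\le C$.

Since $\psi$ is convex, every $m\in[0,\delta)$ is $2$-supported. Proposition 2.3 settles $D>p$, and $D=p$ follows by monotonicity of $R_\Sigma$. Letting $m\uparrow\delta$ in (6), where $\psi'(m)\to\infty$, excludes $D<p$. Achievability was shown in Section 2.1. ∎

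## 4 Any number of agents

Let $m_*$ be the largest minimiser on $[0,\delta]$ of $\rho:=\psi/b$, with $\rho(0)$ defined by continuity. It depends only on $p$.

**Theorem 4.1.** *For every $L$ and all $p_1,\dots,p_L\in(0,\frac12)$,*
$$R_\Sigma(D)=R_p(D)\qquad\text{whenever}\quad0\le1-2D\le\max\{\tfrac23\delta,\ m_*\}.$$
*If the crossovers are equal, non-negative rates are achievable at such a $D$ if and only if $\sum_lR_l\ge R_p(D)$.*

*This range contains all sum-rates up to $\log2-h_2(\frac16)$, about $0.35$ bit. Its upper end tends to one bit as $p\to0$.*

By Proposition 2.3, the theorem follows from Propositions 4.2 and 4.4.

### 4.1 Low noise

**Proposition 4.2.** *Every $m\in[0,m_*]$ is $L$-supported for all $L$. Moreover $m_*\to1$ as $p\to0$.*

*Proof.* *Step 1: the shape of $\rho$.* For $r>0$, the coefficient of $m^{2k}$ in $\psi-rb$ has the sign of $\delta^{-2k}-1-2r(2k-1)$. This expression is convex in $k$ and eventually positive. So the negative coefficients, if there are any, occupy an interval $k_1\le k\le k_2$.

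The coefficients of the derivative of $m^{-2k_1}(\psi-rb)$ are then non-positive for $k\le k_2$ and non-negative afterwards. That derivative can therefore change sign only from negative to positive. Hence every set $\{\rho<r\}$ is an interval, and $\rho$ is non-increasing on $[0,m_*]$ and non-decreasing on $[m_*,\delta]$.

Since $\psi'(\delta^-)=\infty$, we have $m_*<\delta$. The point $m=0$ is always supported, so assume $m_*>0$, in which case $\rho'(m_*)=0$. Define $\Psi:=\psi$ on $[0,m_*]$ and $\Psi:=\rho(m_*)\,b$ on $[m_*,1)$. Then $\Psi$ is convex and differentiable, and $\Psi\le\psi$ on $[0,\delta]$. It suffices to show $C\ge\Psi(A)$.

*Step 2: one number per agent.* With $m=\tanh\theta$ and $w=\sqrt{1-m^2}$,
$$-\frac{dJ}{dw}=\frac\theta{\sinh\theta}+\cosh\theta .$$
This increases with $\theta$, because $\sinh\theta\cosh\theta\ge\theta$. So $J$ is convex in $w$, and by (4) so is $\psi$.

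Define $m_l\in[0,\delta]$ by $\sqrt{1-m_l^2}=\mathbb E\sqrt{1-M_l^2}$. Jensen's inequality gives $C\ge\sum_l\psi(m_l)$. Lemma 2.2(2) and concavity of $\sqrt{1-m^2}$ give $\sum_lb(m_l)\ge b(A)$.

*Step 3: comparison.* If some $m_l\ge A$, then $C\ge\psi(A)\ge\Psi(A)$. Otherwise $\rho(m_l)\ge\rho(\min\{A,m_*\})$ for all $l$, so
$$C\ \ge\ \rho(\min\{A,m_*\})\,b(A)=\Psi(A).$$

*Step 4: the limit.* By (3), $\rho/(1-\delta)\to J/b$ pointwise on $(0,1)$ as $p\to0$. The limit is strictly decreasing, since the quotient of coefficients is $k/(2k-1)$. For fixed $0<m<m'<1$ and small $p$ we thus have $\rho(m')<\rho(m)$, which forces $m_*>m$. ∎

For example, at $p=0.01$ one finds $\rho(0.94)\approx0.0163$ and $\rho(0.96)\approx0.0161$. Theorem 4.1 then covers all $D\ge0.03$, which includes all sum-rates up to $0.85$ bit.

### 4.2 The two-variable inequality

The next lemma improves on $(\mathbb E|S+T|)^2\le\mathbb ES^2+\mathbb ET^2$.

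**Lemma 4.3.** *Let $S,T$ be independent, centred and finitely supported, with $a:=\mathbb E|S+T|>0$. If $\mathbb ES^2\le\alpha a^2$ and $\mathbb ET^2\le\beta a^2$ with $\alpha,\beta\in[0,1]$, then*
$$\alpha+\beta\ \ge\ 1+0.45\,\alpha\beta .$$

*Proof.* Scale so that $a=1$. Since $\alpha+\beta-0.45\alpha\beta$ increases in each variable, we may take $\alpha=\mathbb ES^2$ and $\beta=\mathbb ET^2$. Then $V:=\alpha+\beta\ge1$.

*Step 1: a cosine bound.* For $|u|\le1$ put $w=1-u^2$. The product formulas of Euler and Wallis give
$$\cos\frac{\pi u}2=\frac\pi4\,w\prod_{k\ge1}\Bigl(1+\frac w{4k(k+1)}\Bigr)\ \ge\ \frac\pi4\,w\Bigl(1+\frac w4\Bigr).\tag{7}$$
For $|u|\ge1$ we have $\cos\frac{\pi u}2\ge-\frac\pi2(|u|-1)\ge\frac\pi4(1-u^2)$. So $\cos\frac{\pi u}2\ge\frac\pi4(1-u^2)$ for all real $u$.

At $u=|x|-2$ this reads $x^2-4|x|+3\ge\frac4\pi\cos\frac{\pi x}2$. Taking expectations at $x=S+T$,
$$V-1\ \ge\ \frac4\pi\,\mathbb E\cos\frac{\pi(S+T)}2 .\tag{8}$$

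*Step 2: the odd part.* Let $Z$ be centred with variance $\sigma^2\le\pi^2/4$. We claim that
$$e:=\mathbb E\cos Z-\cos\sigma\ge0,\qquad(\mathbb E\sin Z)^2\le\tfrac23\sigma^2e.\tag{9}$$
Let $g(v)$ be $\cos\sqrt v$ minus its tangent at $v=\sigma^2$, so that $e=\mathbb Eg(Z^2)$. With $s=\sqrt v$,
$$g'(v)=\frac12\Bigl(\frac{\sin\sigma}\sigma-\frac{\sin s}s\Bigr),\qquad|g''(v)|=\frac1{4s^3}\Bigl|\int_0^st\sin t\,dt\Bigr|\le\frac1{12}.$$
The function $\frac{\sin s}s$ decreases on $[0,\pi]$ and is at most $1/\pi$ afterwards, whereas $\frac{\sin\sigma}\sigma\ge2/\pi$. Hence $g'(v)$ has the sign of $v-\sigma^2$ for all $v\ge0$. It follows that $g\ge0$ and
$$g'(v)^2=2\int_{\sigma^2}^vg'g''\ \le\ \tfrac16\,g(v).$$
Since $\mathbb EZ=0$, we have $\mathbb E\sin Z=-2\,\mathbb E[Zg'(Z^2)]$. The Cauchy–Schwarz inequality now gives (9).

*Step 3: the product.* Apply (9) to $\pi S/2$ and $\pi T/2$, obtaining $(\sigma_1,e_1)$ and $(\sigma_2,e_2)$. Put
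$$z:=\sqrt{\cos\sigma_1\cos\sigma_2},\qquad y:=\sqrt{e_1e_2},\qquad K:=\frac{\sigma_1\sigma_2}3=\frac{\pi^2}{12}\sqrt{\alpha\beta}.$$
By independence,
$$\mathbb E\cos\frac{\pi(S+T)}2\ \ge\ (\cos\sigma_1+e_1)(\cos\sigma_2+e_2)-2Ky\ \ge\ (z+y)^2-2Ky\ \ge\ 2Kz-K^2 .$$

Suppose the lemma fails. Then $\alpha\beta>0$ and $V-1=r\alpha\beta$ with $0\le r<0.45$. From $V<1+0.1125V^2$ and $V\le2$ we get $V<1.2$. Since $(1-\alpha)(1-\beta)=(1-r)\alpha\beta$, inequality (7) yields
$$z^2\ \ge\ \frac{\pi^2}{16}(1-r)\,\alpha\beta\Bigl(1+\frac{2-V}4\Bigr)\ \ge\ \frac{\pi^2}{16}\cdot0.66\,\alpha\beta .$$
Substituting into (8) and dividing by $\alpha\beta$,
$$r\ \ge\ \frac{\pi^2}6\sqrt{0.66}-\frac{\pi^3}{36}\ >\ 1.336-0.862\ >\ 0.45,$$
a contradiction. ∎

### 4.3 Every noise level

**Proposition 4.4.** *Every $m\in[0,\frac23\delta]$ is $L$-supported for all $L$.*

*Proof.* Put $d:=\delta^2$ and rescale:
$$\chi(s):=\frac{2\psi(\delta s)}{1-d}=\sum_{k\ge1}\frac{1+d+\dots+d^{k-1}}{k(2k-1)}\,s^{2k},\qquad j(s):=\frac{J(\delta s)}d=\sum_{k\ge1}\frac{d^{k-1}}{2k-1}\,s^{2k}.$$
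Coefficient by coefficient, $s^2\le j\le\chi\le J$. The function $j$ maps $[0,1/\delta)$ onto $[0,\infty)$.

In this proof, let $\Psi$ equal $\chi$ on $[0,\frac23]$ and follow its tangent afterwards. It is convex and increasing, and $\Psi\le\chi$ on $[0,1]$.

Define $s_l\in[0,1]$ by $j(s_l)=\mathbb Ej(M_l/\delta)$, and put $a:=A/\delta$. By (4) and Jensen's inequality, $\frac2{1-d}C\ge\sum_l\chi(s_l)$. So it suffices to prove
$$\sum_l\chi(s_l)\ \ge\ \Psi(a).\tag{10}$$
We may assume $a>0$ and discard the agents with $s_l=0$.

*Two groups.* For a set $G$ of agents define $s_G\ge0$ by $j(s_G)=\sum_{l\in G}j(s_l)$. By Lemma 2.2(1) this sum equals $\mathbb Ej(M_G/\delta)$. Since $j$ is convex in $s^2$, we obtain $\mathbb E(M_G/\delta)^2\le s_G^2$.

Choose a partition $(G,H)$ of the agents that minimises $|j(s_G)-j(s_H)|$, with $s_G\ge s_H$. Put $\alpha:=s_G^2/a^2$ and $\beta:=s_H^2/a^2$. Lemmas 2.2(3) and 4.3 show that
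$$\alpha\le1\quad\Longrightarrow\quad\alpha+\beta\ge1+0.45\,\alpha\beta.\tag{11}$$

*Case 1: $\alpha>2\beta$.* As $j(s)/s^2$ is increasing, $j(s_G)>2j(s_H)$. Then $G$ is a single agent, since otherwise moving its weakest member to $H$ would reduce the difference. Therefore
$$\sum_l\chi(s_l)\ \ge\ \Psi(s_G)+s_H^2 .$$
If $s_G\ge a$, this proves (10). Otherwise (11) and $\beta<\alpha/2$ give $1.5\alpha-0.225\alpha^2>1$, so $\alpha>\frac34$. Using (11) again,
$$\beta\ \ge\ \frac{1-\alpha}{1-0.45\alpha}\ \ge\ 1.509\,(1-\alpha).$$
The quotient $\Psi'(s)/(2s)$ is largest at $s=\frac23$, where it is at most
$$\tfrac34J'(\tfrac23)=\tfrac38\log5+\tfrac9{10}<1.504 .$$
Hence $\Psi(a)-\Psi(s_G)\le1.504\,(a^2-s_G^2)\le s_H^2$, and (10) follows.

*Case 2: $\beta\le\alpha\le2\beta$.* Put $V:=\alpha+\beta$. If $\alpha>1$, then $V>\frac32$. Otherwise $\alpha\beta\ge\frac29V^2$, and (11) gives $V\ge1+V^2/10$. In both cases $V\ge\frac98$. By convexity of $j$ in $s^2$,
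$$\sum_l\chi(s_l)\ \ge\ j(s_G)+j(s_H)\ \ge\ 2j(\tfrac34a)\ \ge\ P(a):=\tfrac98a^2+0.21\,d\,a^4+0.07\,d^2a^6 .$$
It remains to show $P\ge\Psi$.

First let $a\ge\frac23$. The tangent to each monomial $s^{2k}$ at $\frac23$ is positive at $a$, and
$$1+d+\dots+d^{k-1}\ \le\ (1-d)+(d-d^2)\min\{k,2\}+d^2k .$$
Therefore $\Psi(a)\le(1-d)T_0+(d-d^2)T_1+d^2T_2$, where $T_0,T_1,T_2$ are the tangents at $\frac23$ to $2f_{\rm e}(s)$, $4f_{\rm e}(s)-s^2$ and $J(s)$:
$$\begin{aligned}
T_0&=a\log5-\log\tfrac95&&\le1.61a-0.587,\\
T_1&=2T_0-\tfrac43a+\tfrac49&&\le1.886a-0.731,\\
T_2&=(\tfrac12\log5+\tfrac65)a-\tfrac45&&\le2.005a-0.8 .
\end{aligned}$$
With the same weights, $P$ is the average of $P_0:=\frac98a^2$, $P_1:=P_0+0.21a^4$ and $P_2:=P_1+0.07a^6$. The bounds $a^4\ge a^2-\frac14$ and $a^6\ge\frac34a^2-\frac14$ give
$$\begin{aligned}
P_0-T_0&\ge1.125a^2-1.61a+0.587,\\
P_1-T_1&\ge1.335a^2-1.886a+0.6785,\\
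P_2-T_2&\ge1.3875a^2-2.005a+0.73 .
\end{aligned}$$
All three discriminants are below $-0.03$. So $P(a)\ge\Psi(a)$ for $a\ge\frac23$.

Finally, every non-constant coefficient of $(\chi(a)-P(a))/a^2$ is non-negative. This quotient is thus increasing. It is non-positive at $\frac23$, so $P\ge\chi=\Psi$ on $[0,\frac23]$ as well. ∎

### 4.4 A threshold is necessary

**Proposition 4.5.** *For $L\ge3$ and equal crossovers, $R_\Sigma(D)<R_p(D)$ for all $D>p$ sufficiently close to $p$.*

*Proof.* Three agents who send their observations in full achieve distortion $D_3=3p^2-2p^3<p$ by majority vote. The function $R_\Sigma$ is convex and bounded above by $R_p$. If the two agree at some $D\in(p,\frac12)$, then the tangent to $R_p$ at $D$ supports $R_\Sigma$. This gives
$$3\log2\ \ge\ R_\Sigma(D_3)\ \ge\ |R_p'(D)|\,(p-D_3).$$
But $|R_p'(D)|\to\infty$ as $D\downarrow p$. ∎

## 5 Conditional entropy

### 5.1 Two agents under logarithmic loss

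By [6, Thm. 3], the two-agent region under logarithmic loss consists of the triples satisfying
$$R_1\ge I(Y_1;U_1\mid U_2,Q),\qquad R_2\ge I(Y_2;U_2\mid U_1,Q),$$
$$R_1+R_2\ge I(Y_1,Y_2;U_1,U_2\mid Q),\qquad D\ge H(X\mid U_1,U_2,Q)$$
for some time-sharing variable $Q$ and finite test channels $Y_l\to U_l$ that may depend on $Q$.

**Theorem 5.1.** *BSC test channels suffice. With $\epsilon_l=p_l*q_l$ and $h=h_2(\epsilon_1*\epsilon_2)$, the region is the convex hull of the union over $q_1,q_2\in[0,\frac12]$ of the sets*
$$R_l\ge h-h_2(q_l),\qquad R_1+R_2\ge\log2+h-h_2(q_1)-h_2(q_2),\qquad D\ge h_2(\epsilon_1)+h_2(\epsilon_2)-h .$$

*Proof.* Fix a value of $Q$. Let $S,T$ be the biases of $U_1,U_2$ about $Y_1,Y_2$, and put $\gamma=\delta_1\delta_2$. The four bounds are affine in $I(U_l;Y_l)$, $I(U_l;X)$ and $I(U_1;U_2)$. Only the last of these depends on more than the laws of $|S|$ and $|T|$. Expanding the formula of [1, Sec. 2.2],
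$$I(U_1;U_2)=\sum_{k\ge1}\Bigl[\frac{\gamma^{2k}\,\mathbb ES^{2k}\,\mathbb ET^{2k}}{2k(2k-1)}-\frac{\gamma^{2k+1}\,\mathbb ES^{2k+1}\,\mathbb ET^{2k+1}}{2k(2k+1)}\Bigr].$$

Put $F(x)=P(S^{2k}>x)$ and $G(y)=P(T^{2k}>y)$. Since $S$ is centred and $|S|\le1$,
$$|\mathbb ES^{2k+1}|=\Bigl|\int_0^1\mathbb E\bigl[S\,\mathbf 1\{S^{2k}>x\}\bigr]dx\Bigr|\le\int_0^1\min\{F,1-F\},$$
and likewise for $T$.

If $|S|$ and $|T|$ are coupled in the same order, the covariance of $S^{2k}$ and $T^{2k}$ is $\iint\min\{F(1-G),G(1-F)\}$. In the opposite order it is $-\iint\min\{FG,(1-F)(1-G)\}$. Each of the two integrals is at least $|\mathbb ES^{2k+1}\,\mathbb ET^{2k+1}|$.

Comparing the series term by term, $I(U_1;U_2)$ lies between the values of $\mathbb Ef_{\rm e}(\gamma|S||T|)$ under the two couplings. Some mixture of the couplings gives equality. Use $(|S|,|T|)$, drawn from that mixture, as an additional time-sharing variable, and let the agents use BSCs with these biases. All four bounds are unchanged. Evaluating them for BSCs gives the stated formulas. ∎

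### 5.2 Z-channels and arbitrary alphabets

Describe an output letter by its two likelihoods $(x,y)$, and put
$$\Phi(x,y):=(x+y)\log(x+y)-x\log x-y\log y,\qquad\varphi(r):=\Phi(1,r).$$
Then $2H(X\mid U)$ is the sum of $\Phi$ over the letters. The Z-channel with letters $(1,z)$ and $(0,1-z)$ has $2H(X\mid U)=\varphi(z)$. The function $\varphi$ is increasing.

**Theorem 5.2.** *Let $U_1,\dots,U_L$ have finite alphabets and be conditionally independent given a uniform bit $X$. Define $z_l\in[0,1]$ by $2H(X\mid U_l)=\varphi(z_l)$. Then*
$$2H(X\mid U_1,\dots,U_L)\ \ge\ \varphi(z_1\cdots z_L),$$
*with equality for Z-channels of the same orientation.*

The case $L=2$ is Conjecture 2 of [10].

*Proof.* The equality case is immediate. By induction it suffices to prove the inequality for $L=2$, and we may assume $z_1,z_2>0$. We use
$$\eta(r):=\frac{\log(1+r)}{r\log(1+1/r)},$$
which tends to $0$ as $r\to0$ and to $\infty$ as $r\to\infty$. It is increasing, because $\log(1+t)\le t$ gives
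$$\frac{r\eta'(r)}{\eta(r)}=\frac r{(1+r)\log(1+r)}+\frac1{(1+r)\log(1+1/r)}-1\ \ge\ 0 .$$

*Step 1: reduction to erasure channels.* We have
$$\Phi(xx',yy')=\int_0^1\min\{(1-u)x,uy\}\,\frac{x'y'}{x'u+y'(1-u)}\,\frac{du}{u(1-u)} .$$
Indeed, both sides are homogeneous of degree one in $(x,y)$, vanish when $xy=0$, and have the same second derivative along $x+y=1$.

Let $e(u)$ be the sum of $\min\{(1-u)x,uy\}$ over the letters of $U_1$, and put $d\mu=du/(u(1-u))$. Then $2H(X\mid U_1)=\int e\,d\mu$ and $2H(X\mid U_1,U_2)=\int ek\,d\mu$, where $k$ is a convex function determined by $U_2$.

For $e^*(u)=\min\{(1-u)x,uy\}$, the quotient of $\int e^*/u\,du$ by $\int e^*/(1-u)\,du$ is $\eta(y/x)$. We can therefore choose $x,y>0$ so that $\int(e-e^*)\ell\,d\mu=0$ for every affine $\ell$.

Since $e$ is concave and non-negative, $e/e^*$ is first non-increasing and then non-decreasing. So either $e=e^*$, or $\{e<e^*\}$ is a non-empty interval. That interval cannot extend to $0$ or $1$, since a single sign change would violate the condition on affine $\ell$.

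Thus $e^*\le e\le\min\{u,1-u\}$ near both endpoints, which gives $x,y\le1$. Subtracting from $k$ its chord over the interval shows that $\int(e-e^*)k\,d\mu\ge0$.

We may therefore replace $U_1$ by the erasure channel with letters $(x,y)$, $(1-x,0)$ and $(0,1-y)$. This preserves $H(X\mid U_1)$ and does not increase $H(X\mid U_1,U_2)$. Replace $U_2$ in the same way, with first letter $(x',y')$.

*Step 2: the best erasure channels.* Put $r=y/x$ and $r'=y'/x'$. After relabelling $X$ we may assume $r'\le1$. Since $x\varphi(r)=\varphi(z_1)$ and $x\le1$, we have $r\ge z_1$, and likewise $r'\ge z_2$. Moreover
$$2H(X\mid U_1,U_2)=\varphi(z_1)\varphi(z_2)\,\frac{\varphi(rr')}{\varphi(r)\varphi(r')} .$$
The function $r\varphi'(r)/\varphi(r)=1/(1+\eta(r))$ is decreasing. So the last fraction is non-decreasing in either variable while the other is at most $1$. Lowering $r$ to $z_1$, and then $r'$ to $z_2$, proves the claim. ∎

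## 6 Conclusion

For two agents with equal noise, the binary symmetric CEO problem under Hamming distortion is solved by letting the agents take turns. The same strategy is optimal for any number of agents up to an explicit sum-rate. In these ranges, binning and structured codes bring no gain.

We have not solved the problem at all rates for $L\ge3$. The constant $\frac23$ in Theorem 4.1 has not been optimised. Beyond the true threshold, a majority vote leaves the decoder with posteriors of unequal reliability, so the use of Fano's inequality in Proposition 2.3 is no longer tight for that scheme. For unequal crossovers we have determined the sum-rate but not the rest of the region. Nor do our results decide whether the inner bound evaluated in [1] is tight for the biclustering problem of [17].
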